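\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newenvironment{problem}[1]{\begin{trivlist}\item[\hskip\labelsep{\bfseries Problem #1.}]}{\end{trivlist}}
\newcommand{\W}{\mathcal W}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\disk}{\mathbb D}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\intr}{\operatorname{int}}

\begin{document}

\title[A Wulff construction for liquid crystal droplets]{A Wulff Construction for Two Dimensional Liquid Crystal Droplets with Weak Anchoring}
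\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the planar liquid crystal droplet problem, in which the Dirichlet energy of the director plus an anchoring energy is minimized over both the director and a simply connected domain of given area. For every continuous positive anchoring energy and every area there is exactly one minimizer up to rigid motions. It is a bi-Lipschitz image of the Wulff shape of the anchoring energy, it has the same corner angles, and it is computed from a convex variational problem on the Wulff shape. For the Rapini--Papoular energy $1+\lambda(n\cdot\nu)^2$ with $\lambda>1$, the minimizer is a tactoid with two analytic sides and two tips of angle $2\arcsin\lambda^{-1/2}$, whatever its area. For $-\frac12<\lambda<1$ its boundary is analytic. No convexity or symmetry is assumed.
\end{abstract}

\maketitle

\section{Introduction}

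\subsection{Background}

A drop of nematic liquid crystal in an isotropic fluid has two unknowns: the region $\Om$ that it occupies and the director $n$ in that region. Elasticity favors a constant director, while the interface favors a particular angle between $n$ and the outer normal $\nu$. The outcome is often a spindle with two sharp tips, called a \emph{tactoid}. In the one-constant Oseen--Frank theory the energy is
\begin{equation}\label{OF}
E(\Om,n)=\frac12\int_\Om|\na n|^2+\int_{\pa\Om}f(n\cdot\nu).
\end{equation}
The standard surface density is that of Rapini and Papoular, $f(t)=\gamma(1+\lambda t^2)$ with $\gamma>0$ and $\lambda>-1$. Following Lin and Poon \cite{LP}, one is led to the following question.

\begin{problem}{A}
Among all pairs $(\Om,n)$ with $\Om$ of prescribed volume, determine those that minimize \eqref{OF}.
\end{problem}

If $n$ is required to be constant, the answer is Wulff's theorem \cite{Ta}, and Virga \cite{Vi} analyzed the resulting drops. With both unknowns free, the results on Problem A mainly concern existence. Lin and Poon \cite{LP} minimize among convex domains, and Li and Wang \cite{LW} among outer minimal uniform domains. Giacomini and Paparini \cite{GP} allow sets of finite perimeter with inner boundaries. They assume $-\frac12\le\lambda\le1$, which makes the surface energy lower semicontinuous.

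In the plane, Geng and Lin \cite{GL} studied the limiting case $\lambda=\infty$ of tangential anchoring. In a class of symmetric domains they obtained a minimizer with two cusps, whose boundary has an $H^{3/2}$ arclength parameterization. They stress two difficulties. A general existence theory is unlikely to show that the observed shapes are the minimizers, and the nonlocal equation for the free boundary resists the usual regularity methods.

The planar problem with finite anchoring also models domains in Langmuir monolayers. Rudnick and Bruinsma \cite{RB} found exact equilibrium textures in a disk, generated by ``virtual boojums'' outside it, and proposed an approximate Wulff construction for the shape. Loh and Rudnick \cite{LR} computed equilibria by finite elements. Van Bijnen, Otten and van der Schoot \cite{BOS} optimized numerically within a family of spindles and observed a transition from rounded to sharp tips. To our knowledge, neither uniqueness nor the shape of the global minimizer has been established for a nonconstant finite anchoring energy.

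In this work we solve Problem A for simply connected planar droplets, with an arbitrary anchoring energy and an arbitrary area. The free boundary problem turns out to be dual to a \emph{convex} problem on a \emph{fixed} domain, the Wulff shape. The duality gives existence, uniqueness, symmetry, boundary regularity and a formula for the minimal energy. It also covers the range $\lambda>1$, where lower semicontinuity fails and tips appear.

Several earlier ideas enter the proof. The lower bound starts from the Neumann problem used by Cabr\'e, Ros-Oton and Serra \cite{CRS} for the Wulff inequality. The dual problem is a minimal surface problem, in the spirit of Traizet's correspondence \cite{Tr} for an overdetermined problem. The main estimate is a maximum principle for a $P$-function, as in \cite{We}. Embeddedness is proved by a reflection of the type introduced by Ahlfors and Weill \cite{AW} and by Epstein \cite{Ep}.

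\subsection{Mathematical formulation}

We identify $\mathbb R^2$ with $\mathbb C$, so that $a\cdot b=\re(a\bar b)$ and $\na u=2u_{\bar z}$. Fix a continuous function $\sigma:\mathbb S^1\to(0,\infty)$. A \emph{droplet} is a pair $(\Om,\theta)$, where $\Om$ is bounded by a rectifiable Jordan curve and $\theta$ is a real function with finite Dirichlet integral. The director is $n=e^{i\theta}$. We set
\[
A=|\Om|,\qquad \DD=\frac12\int_\Om|\na\theta|^2,\qquad \PP=\int_{\pa\Om}\sigma(e^{-i\theta}\nu)\,ds,\qquad E=\DD+\PP .
\]
The choice $\sigma(\omega)=f(\re\omega)$ gives \eqref{OF}, and a dilation normalizes $\gamma=1$.

The boundary term is understood through a Riemann map $F:\disk\to\Om$, whose derivative lies in the Hardy space $H^1$. Writing $\theta$ also for $\theta\circ F\in W^{1,2}(\disk)$, we use its trace on $\pa\disk$ together with
\[
A=\int_\disk|F'|^2,\qquad \nu=e^{it}F'/|F'|,\qquad ds=|F'|\,dt .
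\]
These formulas make sense for any holomorphic $F$ such that $F'\in H^1$ has no zeros in $\disk$. We admit such \emph{immersed droplets} as competitors too. For them $F$ is continuous on $\overline\disk$, $F'(re^{it})\to F'(e^{it})$ in $L^1$, and $F'(e^{it})\ne0$ a.e.; see \cite[Chapters 2 and 3]{Du}.

\begin{problem}{P}
Given $A>0$, minimize $E$ among all droplets of area $A$.
\end{problem}

The energy is invariant under the rigid motions $z\mapsto e^{ic}z+z_0$, $\theta\mapsto\theta+c$. The \emph{Wulff shape} of $\sigma$ is the convex body
\[
\W=\{\xi\in\mathbb C:\ \xi\cdot\omega\le\sigma(\omega)\text{ for all }\omega\in\mathbb S^1\}.
\]
It contains $0$ in its interior, and its support function $h$ satisfies $h\le\sigma$. At each $\xi\in\pa\W$ one of the defining inequalities is an equality. Hence, wherever the outer normal $\nu_\W$ is unique,
\begin{equation}\label{contact}
\sigma(\nu_\W)=h(\nu_\W)=\xi\cdot\nu_\W .
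\end{equation}

For a parameter $p>0$, which will be the pressure, let $T=T(\xi,w,p)$ be the positive root of
\begin{equation}\label{T}
pT^2-(1+i\xi\cdot w)\,T-\tfrac12|w|^2=0 .
\end{equation}
Thus $2pT=b+\sqrt{b^2+2p|w|^2}$ with $b=1+i\xi\cdot w$. The function $T$ is smooth, and its Hessian in $w$ is positive definite.

\begin{problem}{W}
Minimize $I_p(\vt)=\int_\W T(\xi,\na\vt,p)\,d\xi$ among Lipschitz functions $\vt$ on $\W$. Call the infimum $G(p)$.
\end{problem}

To a function $\vt$ on $\W$ we attach
\begin{equation}\label{defs}
\mu=\frac1{T(\xi,\na\vt,p)},\quad g=\mu\na\vt,\quad \beta=\tfrac12|g|^2,\quad \rho=p+\beta,\quad Y=g+i\xi .
\end{equation}
In Section 2 we show that Problem W has a solution $\vt$, and that
\begin{equation}\label{Z}
dZ=\rho^{-1}e^{i\vt}\,(d\xi+Y\,d\vt)
\end{equation}
defines a bi-Lipschitz embedding of $\W$ in the plane. We call $\Om_p=Z(\intr\W)$, with $\theta_p=\vt\circ Z^{-1}$, the \emph{Wulff droplet} of pressure $p$. In Section 3 we prove the sharp inequality $\DD+\PP^2/(4pA)\ge G(p)$ for all droplets. From it we derive the main result, Theorem \ref{main}: for every $A$, the only minimizer of Problem P is the Wulff droplet of area $A$, and
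\[
\min E=\min_{p>0}\,\{pA+G(p)\}.
\]
Section 4 describes the minimizer for the Rapini--Papoular energy, and shows that the disk of Rudnick and Bruinsma is the global minimizer for polar anchoring. We do not treat infinite anchoring energies, unequal elastic constants or droplets with holes. Remark \ref{holes} shows that for general $\sigma$ the theorem fails if holes are allowed.

\section{Geometric properties of the Wulff droplet}

We use the following standard regularity theory; see \cite[Chapters 4 and 10]{LU}, \cite{Li} and \cite[\S6.7]{Mo}.

\smallskip
\noindent(R) \emph{Let $L(\xi,w)$ be smooth with positive definite Hessian in $w$, and let $u$ be a Lipschitz weak solution of $\di L_w(\xi,\na u)=0$ with the natural boundary condition. Then $u$ is smooth in the interior and up to every smooth arc of the boundary. Its derivatives are locally bounded in terms of $L$, the arc and the Lipschitz constant. It is analytic wherever $L$ and the boundary are analytic.}
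\smallskip

Until Section \ref{general}, $\W$ is a convex body with \emph{smooth} boundary and $0\in\intr\W$. We put
\[
R=\max_\W|\xi|,\qquad \ell=\sqrt{2p+R^2}.
\]

\subsection{From Problem W to a droplet}

Dividing \eqref{T} by $T^2$ gives
\begin{equation}\label{mu}
\mu=p-\beta-i\xi\cdot g=\rho-g\cdot Y=p+\tfrac12|\xi|^2-\tfrac12|Y|^2 .
\end{equation}
Let $V=Y/\rho$ and $w=\na\vt$. Differentiating \eqref{T}, and using \eqref{mu} for the last identity, we find
\begin{equation}\label{dT}
T_w=V,\qquad T_\xi=-\frac{iw}{\rho},\qquad T_p=-\frac1{\rho\mu},\qquad T=\frac1\rho+V\cdot w .
\end{equation}
So the Euler--Lagrange equation of Problem W is
\begin{equation}\label{EL}
\di V=0\ \text{ in }\W,\qquad V\cdot\nu_\W=0\ \text{ on }\pa\W .
\end{equation}
Equivalently, there is a function $v$ such that
\begin{equation}\label{v}
\na_\xi v=iV\ \text{ in }\W,\qquad v=0\ \text{ on }\pa\W .
\end{equation}

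\begin{lemma}\label{droplet}
Let $\vt\in C^\infty(\W)$ solve \eqref{EL}. Then \eqref{Z} defines a local diffeomorphism $Z$ with Jacobian $1/(\rho\mu)$. Use $z=Z(\xi)$ as a local coordinate, write $\theta$ for $\vt$ as a function of $z$, and set
\[
H=e^{i\theta}\xi,\qquad m=-i\na\theta,\qquad a=\na_zv .
\]
Then $\na\theta=e^{i\theta}g$, the function $m$ is antiholomorphic, and
\begin{equation}\label{system}
dH=p\,dz+\tfrac12m^2\,d\bar z,\qquad a=ie^{i\theta}Y=-m-H,\qquad \Delta_z v=-2p .
\end{equation}
Along $\pa\W$, with $\tau_\W=i\nu_\W$, we have $dZ(\tau_\W)=\mu^{-1}e^{i\vt}\tau_\W$.
\end{lemma}

\begin{proof}
Differentiating the last identity of \eqref{dT} along $w=\na\vt(\xi)$ gives
\[
\na(1/\rho)+(DV)^Tw=-iw/\rho .
\]
For real $u$ we have $du\wedge d\xi=i\na u\,d\xi_1\wedge d\xi_2$. Every real $2\times2$ matrix $B$ satisfies $-B(iw)=iB^Tw-(\operatorname{tr}B)\,iw$. Hence the exterior derivative of $e^{i\vt}(\rho^{-1}d\xi+V\,d\vt)$ is $d\xi_1\wedge d\xi_2$ times
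\[
e^{i\vt}\Big[-\frac w\rho+i\na\frac1\rho-DV(iw)\Big]=-e^{i\vt}(\di V)\,iw=0 .
\]
So $Z$ exists. Its Jacobian is $\rho^{-2}(1+Y\cdot w)=1/(\rho\mu)$ by \eqref{mu}.

From \eqref{Z} and \eqref{mu} we get
\[
(e^{i\vt}g)\cdot dz=\rho^{-1}(\mu+g\cdot Y)\,d\vt=d\vt,\qquad (ie^{i\vt}Y)\cdot dz=iV\cdot d\xi=dv .
\]
These identify $\na\theta$ and $a$. Next,
\[
dH=e^{i\vt}(d\xi+i\xi\,d\vt)=\rho\,dz-\na\theta\,d\theta=p\,dz+\tfrac12m^2\,d\bar z .
\]
Since this form is closed, $(m^2)_z=0$, and so $m_z=0$. Therefore $\di a=-\di H=-2p$.

On $\pa\W$ the vector $Y$ is parallel to $\tau_\W$. So $\tau_\W+Y\,d\vt(\tau_\W)=(1+Y\cdot w)\tau_\W=(\rho/\mu)\tau_\W$.
\end{proof}

We regard $\W$ with the metric $|dz|^2$ as a flat surface $\Om$. Its outer normal is $\nu=e^{i\theta}\nu_\W$, and we put $\tau=i\nu$. Let $s$ be its arclength, $\kappa$ its boundary curvature, and $\varphi=\arg\nu_\W$. The maximum principle and Hopf's lemma give $v>0$ in the interior. Together with the convexity of $\W$ they give, on $\pa\Om$,
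\begin{equation}\label{bdry}
a=-q\nu,\quad q>0,\qquad \kappa=\varphi_s+\theta_s,\quad \varphi_s\ge0,\qquad \theta_s=m\cdot\nu .
\end{equation}
By \eqref{mu} and \eqref{system},
\begin{equation}\label{M}
M:=\mu-\beta=p+m\cdot a,\qquad\text{and}\qquad M=p-q\theta_s\ \text{ on }\pa\Om .
\end{equation}

\begin{rmk}
By \eqref{system}, the map $(H,\sqrt{2p}\,\theta)$ into $\mathbb R^3$ is harmonic and conformal. It is a minimal disk spanning the twisted column $\{(e^{it}\xi,\sqrt{2p}\,t):\xi\in\W,\ t\in\mathbb R\}$. The number $2pI_p(\vt)$ is the area of this disk plus the signed area of its horizontal projection. We shall not need this description.
\end{rmk}

\subsection{A pointwise estimate}

The next lemma is the key to this section. It gives the gradient bound, the embeddedness of the droplet and the convexity of $G$.

\begin{lemma}\label{key}
Every smooth solution of \eqref{EL} satisfies $M\ge\beta v$.
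\end{lemma}

\begin{proof}
If $m\equiv0$, then $M=p$ and $\beta=0$. Otherwise the interior zeros of $m$ are isolated. Where $m\neq0$, put $k=1/m$ and
\[
K=\frac M\beta-v=2p|k|^2+ak+\bar a\bar k-v .
\]
Since $M=p$ at every zero of $m$, the function $K$ tends to $+\infty$ there. So $K$ attains its minimum on $\overline\Om$.

Let $\chi=k_{\bar z}-\frac12$, which is antiholomorphic, and let $\Lambda=2p\bar k+m+a$. By \eqref{system}, $a_z=-p$ and $a_{\bar z}=m^2\chi$. Therefore
\[
K_{\bar z}=2pk_{\bar z}\bar k+m\chi+ak_{\bar z}-p\bar k-\tfrac12a=\chi\Lambda,\qquad K_{z\bar z}=\chi\Lambda_z=2p|\chi|^2 .
\]
Moreover $\re(\bar m\Lambda)=2p+2\beta+m\cdot a=\rho+\mu>0$, so $\Lambda$ does not vanish. Thus
\[
\Delta K=\frac{2p}{|\Lambda|^2}\,|\na K|^2 .
\]
By the strong minimum principle, the minimum of $K$ is attained at a boundary point. There $\na K=2\chi\Lambda=-c\nu$ for some $c\ge0$. It suffices to show that $M\ge0$ at this point.

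Differentiate $a=-q\nu$ along the boundary and take the component along $\tau$. Since $a_s=-p\tau+m^2\chi\bar\tau$, this gives $q\kappa=p+\re(m^2\chi\bar\nu^2)$. By \eqref{bdry} and \eqref{M},
\[
M=q\varphi_s-\re(m^2\chi\bar\nu^2)=q\varphi_s+\frac{c}{2|\Lambda|^2}\re(m^2\bar\nu\bar\Lambda).
\]
Now $m\bar\Lambda=2p+2\beta-qm\bar\nu$ and $\re\big((m\bar\nu)^2\big)=2\theta_s^2-2\beta$. Hence
\[
\re(m^2\bar\nu\bar\Lambda)=(2p+2\beta)\theta_s-q(2\theta_s^2-2\beta)=2(\mu\theta_s+q\beta).
\]
If $\theta_s\ge0$, the last two displays give $M\ge0$. If $\theta_s<0$, then $M=p-q\theta_s>0$.
\end{proof}

\begin{corollary}\label{bounds}
Every smooth solution of \eqref{EL} satisfies
\[
|Y|\le\ell,\qquad |g|\le2\ell,\qquad \frac{p^2}{8\ell^2}\le\mu\le\frac{\ell^2}2,\qquad |\na\vt|\le\frac{4\ell}p .
\]
\end{corollary}

\begin{proof}
The upper bounds on $|Y|$, $|g|$ and $\mu$ follow from \eqref{mu} and $\mu>0$. Lemma \ref{key} gives $\mu\ge\frac12|g|^2$, and \eqref{M} gives $\mu\ge p-\ell|g|$. Use the first of these if $|g|\ge p/(2\ell)$ and the second otherwise. Finally $|\na\vt|=|g|/\mu\le\sqrt{2/\mu}$.
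\end{proof}

\begin{lemma}\label{exist}
For every $p>0$, \eqref{EL} has a smooth solution with $\vt(0)=0$. It depends smoothly on $p$ and is the only minimizer of $I_p$ with this normalization.
\end{lemma}

\begin{proof}
Put $\eps=(2p)^{-1/2}$ and $\vt=\eps u$. Then $2pT=b+\sqrt{b^2+|\na u|^2}$ with $b=1+\eps\, i\xi\cdot\na u$. This Lagrangian is smooth and has positive definite Hessian for all $\eps\ge0$. For $\eps=0$, the function $u=0$ is a solution.

The Euler--Lagrange operator maps $C^{2,\alpha}(\W)/\mathbb R$ into the space of pairs $(f_1,f_2)\in C^\alpha(\W)\times C^{1,\alpha}(\pa\W)$ with $\int_\W f_1=\int_{\pa\W}f_2$. Its linearization is a uniformly elliptic conormal problem, hence an isomorphism between these spaces. So the set of $\eps$ with a smooth solution is open in $[0,\infty)$, and the solutions vary smoothly. By Corollary \ref{bounds} and (R), this set is also closed in $(0,\infty)$. The last assertion follows from the strict convexity of $T$ in $w$.
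\end{proof}

\subsection{The map $Z$ is an embedding}

\begin{lemma}\label{embed}
There is a constant $C=C(p,R)$, locally bounded in $(p,R)$, such that
\[
C^{-1}|\xi-\xi'|\le|Z(\xi)-Z(\xi')|\le C|\xi-\xi'|\qquad\text{for all }\xi,\xi'\in\W .
\]
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{Z} and Corollary \ref{bounds}. For the lower bound we extend $Z$ to a homeomorphism of the sphere, using a reflected copy of $\W$ and a collar.

\emph{The reflection.} Define $Z^*:\W\to\mathbb C\cup\{\infty\}$ by $Z^*=z+2(1+v)/\bar H$. Put
\[
X=\bar m(a-vm),\qquad S=|a|^2+v|m|^2+2p(1+v)>0 .
\]
From \eqref{system} we get $\bar H^2Z^*_z=\bar m(\bar a-v\bar m)$ and $\bar H^2Z^*_{\bar z}=-(S+X)$. Therefore
\[
|H|^4\big(|Z^*_{\bar z}|^2-|Z^*_z|^2\big)=S(S+2\re X)=S\big(|a|^2+2pv+2(M-\beta v)\big).
\]
The right side is positive on all of $\W$, by Lemma \ref{key} and \eqref{bdry}. So $Z^*$ is an orientation reversing local diffeomorphism up to the boundary. This includes the point $\xi=0$, where one uses $1/Z^*$ as a chart.

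\emph{The collar.} On $\pa\Om\times[0,\infty]$ define
\[
\Phi(s,r)=z+\frac2N,\qquad N=\bar H+\eps\bar\nu,\qquad \eps=\frac1r .
\]
Here $N\neq0$, because $H\cdot\nu=h(\nu_\W)>0$. The map $\Phi$ equals $Z$ at $r=0$ and $Z^*$ at $r=\infty$. We have
\[
N=-\bar m+(q+\eps)\bar\nu,\qquad N_s=(p+\eps\kappa)\bar\tau+\tfrac12\bar m^2\tau .
\]
It follows that
\begin{equation}\label{collar}
\nu N^2\,d\Phi=2\eps^2\,dr+iB\,ds,\qquad B=(q+\eps)^2+2p+2\eps\kappa-2(q+\eps)\bar m\nu .
\end{equation}
By \eqref{bdry} and \eqref{M},
\[
\re B=(q+\eps)^2+2M+2\eps\varphi_s\ge(q+\eps)^2,\qquad|\operatorname{Im}B|\le4\ell(q+\eps).
\]
So $\Phi$ is an orientation preserving local diffeomorphism in $(r,s)$. This holds up to both ends of the collar, with $-\eps$ as the coordinate at $r=\infty$.

\emph{Gluing.} Join $\W$, the collar and an oppositely oriented copy of $\W$ to form a sphere. The maps $Z$, $\Phi$, $Z^*$ define a continuous map $\Psi$ from this sphere to $\mathbb C\cup\{\infty\}$. Along each seam the two adjacent pieces are immersed with the same orientation, so they map locally to opposite sides of the image curve. Thus $\Psi$ is a local homeomorphism between spheres, and hence a homeomorphism.

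Extend $r$ by $0$ on the first copy of $\W$. Let $\pi$ be the identity on that copy and the projection to $\pa\W$ on the collar. For $r\le1$ we have $|N|\le(1+R)\eps$, and \eqref{collar} gives $|ds|+|dr|\le C|d\Phi|$. Also $|d\pi|=\mu|ds|$ on the collar, and $|d\xi|\le C|dz|$ on $\W$. So $r\circ\Psi^{-1}$ and $\pi\circ\Psi^{-1}$ are locally $C$-Lipschitz on $\Psi(\{r<1\})$.

If $|Z(\xi)-Z(\xi')|<1/C$, the segment between these two points therefore stays in $\Psi(\{r<1\})$, and $|\xi-\xi'|\le C|Z(\xi)-Z(\xi')|$. For other pairs we use $|\xi-\xi'|\le2R$.
\end{proof}

\subsection{Convexity of $G$}

\begin{lemma}\label{convex}
We have $G''(p)\ge c>0$, where $c$ depends only on upper and lower bounds for $p$, an upper bound for $R$, and a lower bound for the inradius of $\W$.
\end{lemma}

\begin{proof}
Let $\dot\vt=\pa_p\vt$. For all other quantities, dots denote derivatives at $t=0$ along the line $t\mapsto(\na\vt+t\na\dot\vt,\ p+t)$. By \eqref{EL}, $G''=\int_\W\ddot T\,d\xi$.

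Put $k=\dot\mu/\mu$, $X=\mu\na\dot\vt$ and $\Gamma=X+kg$. Differentiating $p=\mu(1+i\xi\cdot w)+\frac12\mu^2|w|^2$ once and twice gives
\[
1=Y\cdot X+k\rho,\qquad 0=2k\,Y\cdot X+|\Gamma|^2+\rho\ddot\mu/\mu .
\]
Since $\mu\ddot T=2k^2-\ddot\mu/\mu$, we obtain $\rho\mu\ddot T=2k+|\Gamma|^2$. By \eqref{mu} we also have $k\mu=1-Y\cdot\Gamma$.

The area element of $\Om$ is $d\xi/(\rho\mu)$, so $\int_\Om Y\cdot X=\int_\W V\cdot\na\dot\vt\,d\xi=0$. With $j=\beta/\mu$ it follows that
\begin{align*}
G''&=\int_\Om\Big(2k+|\Gamma|^2+\frac2p\,Y\cdot X\Big)
=\int_\Om\Big(\frac2p(1-j)+\frac{2j}p\,Y\cdot\Gamma+|\Gamma|^2\Big)\\
&\ge\int_\Om\Big(\frac2p(1-j)-\frac{j^2|a|^2}{p^2}\Big).
\end{align*}
Lemma \ref{key} says that $j\le1/(1+v)$. Testing $\Delta v=-2p$ with $v/(1+v)$ gives
\[
\int_\Om\frac{|a|^2}{(1+v)^2}=2p\int_\Om\frac v{1+v}.
\]
Hence
\[
G''\ge\frac2p\int_\Om\Big(\frac1{1+v}-j\Big)=\frac2p\int_\Om\frac{M-\beta v}{\mu(1+v)},
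\]
and the integrand is nonnegative.

Let $\delta=p/(4\ell^2)$. On $\{v<\delta\}$ we have $\beta v\le p/2$ and $\mu(1+v)\le\ell^2$. Since $\di m=0$,
\[
\int_{\{v<\delta\}}m\cdot a=\int_\Om m\cdot\na\min(v,\delta)=0 .
\]
So $\int_{\{v<\delta\}}M=p\,|\{v<\delta\}|$, and $G''\ge\ell^{-2}|\{v<\delta\}|$, with areas measured in $\Om$. Finally $|\na_\xi v|\le\ell/p$, so $\{v<\delta\}$ contains all points of $\W$ at distance less than $\delta p/\ell$ from $\pa\W$. Since $\rho\mu$ is bounded, its area is bounded below as claimed.
\end{proof}

\subsection{General Wulff shapes}\label{general}

From now on $\W$ is the Wulff shape of an arbitrary continuous $\sigma>0$.

\begin{proposition}\label{wulff}
For every $p>0$, Problem W has a unique minimizer with $\vt(0)=0$. It is smooth in $\intr\W$, and the following hold.
\begin{enumerate}
\item The bounds of Corollary \ref{bounds} hold. There are a Lipschitz function $v$ satisfying \eqref{v} and a bi-Lipschitz embedding $Z$ satisfying \eqref{Z}. The interior identities of Lemma \ref{droplet} hold.
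\item For a.e.\ $\xi\in\pa\W$, the outer normal of $\Om_p$ at $Z(\xi)$ is $e^{i\vt(\xi)}\nu_\W(\xi)$.
\item With $A_p=|\Om_p|$, the Wulff droplet $(\Om_p,\theta_p)$ satisfies
\[
\PP=2pA_p,\qquad \DD+pA_p=G(p)=\int_\W\frac{d\xi}\rho .
\]
\item $G$ is strictly convex, $G'(p)=-A_p$, and $p\mapsto A_p$ is a decreasing homeomorphism of $(0,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose smooth convex bodies $\W_k\supset\W$ converging to $\W$. Let $\vt_k,v_k,Z_k$ be the corresponding functions, with $\vt_k(0)=0$ and $Z_k(0)=0$. They are uniformly Lipschitz, and the $Z_k$ are uniformly bi-Lipschitz. By (R), a subsequence converges uniformly on $\W$ and smoothly on compact subsets of $\intr\W$.

The limit satisfies (1). Since $v=0$ on $\pa\W$, we have $\int_\W V\cdot\na u=0$ for every Lipschitz $u$. By strict convexity, $\vt$ is the unique normalized minimizer. In particular $G_k(p)\to G(p)$, by bounded convergence.

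For (2), parameterize $\pa\W_k$ and $\pa\W$ by the polar angle, as curves $\gamma_k$ and $\gamma$. Then $\gamma_k'\to\gamma'$ boundedly and a.e. By Lemma \ref{droplet}, $(Z_k\circ\gamma_k)'=\mu_k^{-1}e^{i\vt_k}\gamma_k'$. A weak$^*$ limit of $\mu_k^{-1}$ is bounded above and below by positive constants. So $(Z\circ\gamma)'$ is a.e.\ a positive multiple of $e^{i\vt}\gamma'$.

By (2) and \eqref{contact}, $\sigma(e^{-i\theta}\nu)=H\cdot\nu$ a.e.\ on $\pa\Om_p$. As $H$ is Lipschitz and $\di H=2p$, we get $\PP=2pA_p$. Moreover
\[
\DD+pA_p=\int_{\Om_p}\rho=\int_\W\frac{d\xi}\mu=G(p).
\]
The last identity in (3) follows from $T=1/\rho+V\cdot\na\vt$.

Lemma \ref{convex} applies to the $G_k$ with a locally uniform constant, so $G$ is strictly convex. The smooth function $p'\mapsto I_{p'}(\vt)$ lies above $G$ and touches it at $p$. Its derivative there is $-A_p$, by \eqref{dT}. So the convex function $G$ is $C^1$, with $G'(p)=-A_p$.

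Taking $\vt=0$ as a competitor gives $G(p)\le|\W|/p$. Let $B_r\subset\W$ be a disk centered at $0$. Since $T\ge(1+i\xi\cdot\na\vt)/p$ and $\int_{B_r}i\xi\cdot\na\vt=0$, we have $G(p)\ge\pi r^2/p$. These two bounds and convexity force $A_p\to\infty$ as $p\to0$, and $A_p\to0$ as $p\to\infty$.
\end{proof}

\section{Existence and uniqueness of minimizers}

The following inequality is invariant under dilations of the droplet.

\begin{proposition}\label{sharp}
For every $p>0$ and every droplet, embedded or immersed,
\[
\DD+\frac{\PP^2}{4pA}\ge G(p).
\]
Equality holds exactly for $(\Om_p,\theta_p)$, up to rigid motions and dilations.
\end{proposition}

\begin{proof}
The Wulff droplet gives equality, by Proposition \ref{wulff}(3). For the rest we may replace $\sigma$ by $h\le\sigma$, which has the same Wulff shape. We may also assume that $\theta$ is harmonic, since otherwise its harmonic replacement has the same $\PP$ and strictly smaller $\DD$. After a dilation $\PP=2pA$, and the claim becomes
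\[
\DD+pA\ge G(p).
\]
In this proof $\vt,g,\rho,\mu,Y,v,Z$ are the functions on $\W$ given by Proposition \ref{wulff}, while $F$, $\theta$ and $H$ belong to the competitor.

\emph{Step 1: an identity for smooth droplets.} Suppose that $F$ and $\theta$ are smooth on $\overline\disk$ and that $F'\neq0$ there. Regard $\disk$ as a flat surface $\Om$ with local coordinate $z=F$. Because $\PP=2pA$, we can solve
\[
\Delta U=2p\ \text{ in }\Om,\qquad \pa_\nu U=h(e^{-i\theta}\nu)\ \text{ on }\pa\Om .
\]
The boundary datum is Lipschitz, so $U\in W^{2,r}$ for all $r<\infty$. Put
\[
H=\na U,\qquad \zeta=e^{-i\theta}H,\qquad O=\zeta^{-1}(\intr\W).
\]
Then $H_z=p$, and $\zeta$ is continuous up to the boundary.

On $\pa\Om$ we have $\zeta\cdot e^{-i\theta}\nu=h(e^{-i\theta}\nu)>0$. So $\zeta(\pa\Om)$ misses $\intr\W$, and $\zeta|_{\pa\Om}$ is homotopic in $\mathbb C\setminus\{0\}$ to $e^{-i\theta}\nu$. The latter has degree one, since $F'$ has no zeros. Hence $\zeta$ has degree one over every point of $\intr\W$, and
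\begin{equation}\label{null1}
\int_O\frac{\det D\zeta}{\rho(\zeta)}=\int_\W\frac{d\xi}\rho=G(p).
\end{equation}
Extend $v$ by zero outside $\W$. Then $v\circ\zeta\in W^{1,2}_0(\Om)$, and since $i\na\theta$ is divergence free,
\begin{equation}\label{null2}
\int_Oi\na\theta\cdot\na(v\circ\zeta)=0 .
\end{equation}

We compute the sum of the two integrands at a point of $O$. Rotate the droplet so that $\theta=0$ at this point, and evaluate $g,\rho,Y$ at $\zeta$. The matrix $B=DH$ is symmetric and acts by $x\mapsto px+H_{\bar z}\bar x$. Its adjugate is $B^\sharp x=-iB(ix)=px-H_{\bar z}\bar x$. Since $D\zeta=B-i\zeta\otimes\na\theta$ and $\na_\xi v=iY/\rho$,
\[
\det D\zeta=\det B-\na\theta\cdot B^\sharp(i\zeta),\qquad
i\na\theta\cdot\na(v\circ\zeta)=\rho^{-1}\,\na\theta\cdot B^\sharp Y .
\]
As $Y=g+i\zeta$, the sum of the integrands is $\rho^{-1}$ times
\begin{align*}
\det B+\na\theta\cdot B^\sharp g&=p^2-|H_{\bar z}|^2+p\,g\cdot\na\theta-H_{\bar z}\cdot(g\na\theta)\\
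&=\rho\big(p+\tfrac12|\na\theta|^2\big)-\tfrac p2|\na\theta-g|^2-\big|H_{\bar z}+\tfrac12g\na\theta\big|^2 .
\end{align*}
Here $g\na\theta$ is a product of complex numbers. Undo the rotation, write $\hat g=e^{i\theta}g(\zeta)$, and add \eqref{null1} and \eqref{null2}. The result is
\begin{equation}\label{deficit}
\begin{split}
\DD+pA-G(p)={}&\int_{\Om\setminus O}\Big(p+\frac12|\na\theta|^2\Big)\\
&+\int_O\frac1{\rho(\zeta)}\Big(\frac p2|\na\theta-\hat g|^2+\Big|H_{\bar z}+\frac12\hat g\na\theta\Big|^2\Big).
\end{split}
\end{equation}

\emph{Step 2: general droplets.} Take $r_j\uparrow1$, and set $\theta_j=\theta(r_j\,\cdot)$ and $F_j=t_jF(r_j\,\cdot)$. Here $t_j>0$ is chosen so that $\PP_j=2pA_j$. On $\pa\disk$ we have $F'(r_j\,\cdot)\to F'$ in $L^1$ and $\theta_j\to\theta$ a.e. The support function $h$, extended homogeneously, is Lipschitz. Hence $t_j\to1$, and $\DD_j,\PP_j,A_j$ converge to $\DD,\PP,A$. The inequality now follows from \eqref{deficit}.

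\emph{Step 3: equality in the interior.} Suppose $\DD+pA=G(p)$. Then the right side of \eqref{deficit} for $(F_j,\theta_j)$ tends to zero. As functions on $\disk$, the $U_j$ solve Neumann problems whose interior and boundary data are bounded in $L^1$. After subtracting constants they are therefore bounded in $L^1(\disk)$, and $U_j-\frac p2|F_j|^2$ is harmonic. Along a subsequence, $H_j\to H$ and $\zeta_j\to\zeta=e^{-i\theta}H$ smoothly on compact subsets of $\disk$.

Passing to a further subsequence, almost every point lies in $O_j$ for large $j$ and satisfies
\[
\hat g_j\to\na\theta,\qquad (H_j)_{\bar z}+\tfrac12\hat g_j\na\theta_j\to0 .
\]
By continuity, $\zeta(\disk)\subset\W$ and $H_{\bar z}=-\frac12(\na\theta)^2$ everywhere. Consequently
\begin{equation}\label{dzeta}
e^{i\theta}d\zeta=\big(p+\tfrac12|\na\theta|^2\big)\,dz-(\na\theta+iH)\,d\theta .
\end{equation}
By \eqref{mu}, at almost every point
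\[
\det D\zeta=\big(p+\tfrac12|\na\theta|^2\big)\big(p-\tfrac12|\na\theta|^2-iH\cdot\na\theta\big)=\lim_j\,(\rho\mu)(\zeta_j)\ge\frac{p^3}{8\ell^2}.
\]
So $\zeta$ is an open map and $\zeta(\disk)\subset\intr\W$. Since $g$ is continuous there, $\na\theta=e^{i\theta}g(\zeta)$.

Now \eqref{dzeta} reads $d\zeta=\rho e^{-i\theta}dz-Y\,d\theta$. Thus $d(\vt\circ\zeta)=\mu^{-1}g\cdot d\zeta=d\theta$, so $\theta=\vt\circ\zeta+c$ for a constant $c$. By \eqref{Z}, $d(Z\circ\zeta)=e^{-ic}dz$. After a rigid motion, therefore,
\[
F=Z\circ\zeta,\qquad \theta=\theta_p\circ F,\qquad F(\disk)\subset\Om_p .
\]

\emph{Step 4: equality on the boundary.} The functions $\zeta=Z^{-1}\circ F$, $\theta$ and $H$ are now continuous on $\overline\disk$. Apply the divergence theorem to $H$ on $r\disk$ and let $r\to1$. This gives
\[
\int_{\pa\disk}\zeta\cdot e^{-i\theta}\nu\,ds=2pA=\PP=\int_{\pa\disk}h(e^{-i\theta}\nu)\,ds .
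\]
The first integrand is at most the last, and is strictly smaller where $\zeta\in\intr\W$. Since $F'\neq0$ a.e.\ on $\pa\disk$ and $\zeta$ is continuous, $\zeta(\pa\disk)\subset\pa\W$. Hence $F:\disk\to\Om_p$ is a proper local homeomorphism, and so a covering. As $\Om_p$ is simply connected, $F$ is a bijection.
\end{proof}

\begin{theorem}\label{main}
Let $\sigma:\mathbb S^1\to(0,\infty)$ be continuous and let $A>0$. There is exactly one $p>0$ with $A_p=A$. Up to rigid motions, the Wulff droplet $(\Om_p,\theta_p)$ is the only minimizer of Problem P, even among immersed droplets. Its energy is
\[
pA+G(p)=\min_{p'>0}\,\{p'A+G(p')\}.
\]
The angle $\theta_p$ is harmonic and Lipschitz. The map $Z:\W\to\overline{\Om}_p$ is bi-Lipschitz and has the following properties.
\begin{enumerate}
\item $\Om_p$ is a Lipschitz domain with one-sided tangents at every boundary point. Its interior angle at $Z(\xi)$ equals that of $\W$ at $\xi$. In particular it has no cusps and no reentrant corners.
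\item If $\pa\W$ is smooth (analytic) near $\xi$, then $\pa\Om_p$ and $\theta_p$ are smooth (analytic) near $Z(\xi)$.
\item Normalize $\vt(0)=0$ and $Z(0)=0$. If $\sigma(\bar\omega)=\sigma(\omega)$, then $Z(\bar\xi)=\overline{Z(\xi)}$ and $\vt(\bar\xi)=-\vt(\xi)$. If $\sigma(-\omega)=\sigma(\omega)$, then $Z$ is odd and $\vt$ is even.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{wulff}(4), $p$ exists, is unique, and is the only minimum point of $p'A+G(p')$. By Proposition \ref{wulff}(3), the Wulff droplet has energy $pA+G(p)$.

Given any droplet of area $A$, put $p'=\PP/(2A)$. Proposition \ref{sharp} gives
\[
E=\DD+\frac{\PP^2}{4p'A}+p'A\ \ge\ G(p')+p'A\ \ge\ G(p)+pA .
\]
If equality holds, then $p'=p$, and the droplet is a dilated rigid copy of $(\Om_p,\theta_p)$. The areas agree, so the dilation is trivial.

By Proposition \ref{wulff}(2), the normal angle of $\pa\Om_p$ is $\varphi+\vt$. Here $\vt$ is Lipschitz, and $\varphi=\arg\nu_\W$ is monotone with jumps smaller than $\pi$. This proves (1). Statement (2) follows from (R) and \eqref{Z}. Under the respective hypotheses of (3), $I_p$ is invariant under $\vt(\xi)\mapsto-\vt(\bar\xi)$ and under $\vt(\xi)\mapsto\vt(-\xi)$. So (3) follows from the uniqueness of $\vt$ and from \eqref{Z}.
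\end{proof}

\begin{rmk}
The minimal energy per unit area, $\min_p\{p+G(p)/A\}$, is strictly decreasing in $A$. So dividing the material among several droplets always raises the energy.
\end{rmk}

\section{Tactoids and virtual boojums}

\subsection{Rapini--Papoular anchoring}

By Theorem \ref{main}, the director may bend as much as it likes without creating or removing a corner. The classical thresholds for a constant director therefore hold for droplets of every size.

\begin{theorem}\label{RP}
Let the anchoring energy be $1+\lambda(n\cdot\nu)^2$ with $\lambda>-1$, and let $A>0$. The minimizer of Problem P is unique up to rigid motions and has two perpendicular axes of symmetry.
\begin{enumerate}
\item If $-\frac12<\lambda<1$, its boundary is an analytic curve.
\item If $\lambda=1$ or $\lambda=-\frac12$, its boundary is $C^1$, and is analytic away from two points.
\item If $\lambda>1$, its boundary consists of two open analytic arcs and two corners of interior angle $2\arcsin(1/\sqrt\lambda)$. The corners lie on an axis of symmetry, and the director on that axis is parallel to it.
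\item If $-1<\lambda<-\frac12$, the same holds with the angle $2\arcsin\sqrt{(1+\lambda)/|\lambda|}$, and with the director perpendicular to that axis.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{main} it suffices to describe $\W$. As a function of the angle, $\sigma(\varphi)=1+\lambda\cos^2\varphi$, and
\[
\sigma+\sigma''=1+2\lambda-3\lambda\cos^2\varphi .
\]
For $-\frac12\le\lambda\le1$ this is nonnegative, so $h=\sigma$. The curve $\pa\W$ is then parameterized by $(\sigma+i\sigma')e^{i\varphi}$, with speed $\sigma+\sigma''$. The speed is positive in case (1), and vanishes at exactly two points in case (2).

Let $\lambda>1$. Define $\tilde h=2\sqrt\lambda\,|\cos\varphi|$ where $|\cos\varphi|\ge\lambda^{-1/2}$, and $\tilde h=\sigma$ elsewhere. Then $\tilde h\le\sigma$ and $\tilde h$ is $C^1$. We have $\tilde h+\tilde h''=0$ on the first set and $\tilde h+\tilde h''\ge2(\lambda-1)$ on the second. So $\tilde h$ is a support function. On each of the two sectors $|\cos\varphi|\ge\lambda^{-1/2}$, its homogeneous extension is linear and agrees with $\sigma$ on the edges. Hence it is the largest support function below $\sigma$, that is, $\tilde h=h$.

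Thus $\pa\W$ consists of two analytic arcs meeting at $\pm2\sqrt\lambda$, with interior angle $\pi-2\arccos\lambda^{-1/2}$. By Theorem \ref{main}(3), $\vt=0$ on both coordinate axes. This proves (3).

For (4), write $\sigma=(1+\lambda)(1+\lambda'\sin^2\varphi)$ with $\lambda'=|\lambda|/(1+\lambda)>1$. Then $\W$ is a dilated copy of the previous shape, rotated by $\pi/2$.
\end{proof}

As $\lambda\to\infty$ the tip angle tends to zero, in agreement with the cusps found in \cite{GL} for tangential anchoring.

\subsection{Polar anchoring}

The equilibrium in the next statement was found by Rudnick and Bruinsma \cite{RB}. We show that it is the global minimizer.

\begin{theorem}\label{boojum}
Let the anchoring energy be $1+\alpha\,n\cdot\nu$ with $0<\alpha<1$, and let $A=\pi r^2$. Up to rigid motions, the only minimizer of Problem P is
\[
\Om=\{|z|<r\},\qquad\theta=2\arg(z-z_0),\qquad z_0=\frac{1+\sqrt{1+\alpha^2r^2}}\alpha .
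\]
\end{theorem}

\begin{proof}
Here $\W$ is the unit disk centered at $\alpha$. Note that $z_0>r$ and $\alpha(z_0^2-r^2)=2z_0$. Set
\[
p=\frac1r-\frac\alpha{z_0}>0,\qquad m=-i\na\theta=\frac2{\bar z-z_0},\qquad H=pz-m,\qquad \xi=e^{-i\theta}H .
\]
Define $g=e^{-i\theta}\na\theta$, then $\beta,\rho,Y$ as in \eqref{defs}, and $\mu$ by \eqref{mu}. We have $H_{\bar z}=\frac12m^2$, so $d\xi=\rho e^{-i\theta}dz-Y\,d\theta$. The Jacobian of $\xi$ is $\rho\mu$, and
\[
\mu=\beta+p\,\frac{z_0^2-|z|^2}{|z-z_0|^2}>0 .
\]
On $|z|=r$ we have
\[
\omega:=e^{-i\theta}\nu=\frac{r^2-z_0z}{r(z-z_0)},\qquad \xi=pr\omega-\frac2{z-z_0}=\alpha+\omega .
\]
So $\xi$ maps $\pa\Om$ homeomorphically onto $\pa\W$, and hence is a diffeomorphism of $\overline\Om$ onto $\W$.

Let $\vt=\theta\circ\xi^{-1}$. From $g\cdot d\xi=\mu\,d\theta$ we get $\na\vt=g/\mu$, and \eqref{mu} then says that $T(\xi,\na\vt,p)=1/\mu$. The function $v=\frac p2(r^2-|z|^2)$ has $\na_zv=-m-H=ie^{i\theta}Y$, so it satisfies \eqref{v}. Therefore $\vt$ solves Problem W, and \eqref{Z} holds with $Z=z$. Now apply Theorem \ref{main}.
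\end{proof}

\begin{rmk}\label{holes}
The droplet of Theorem \ref{boojum} has
\[
\DD=2\pi\log(\alpha z_0/2),\qquad \PP=2\pi r(1-\alpha r/z_0).
\]
So its energy is $2\pi(1-\alpha)r+2\pi\log r+O(1)$ as $r\to\infty$. The annulus $\{1<|z|<\sqrt{1+r^2}\}$ with $n=-z/|z|$ has the same area and energy $2\pi(1-\alpha)r+\pi\log r+O(1)$. Thus simple connectivity cannot be dropped from Theorem \ref{main} for general $\sigma$.
\end{rmk}

We close with two questions that our method does not settle.

\begin{problem}{1}
If $\sigma(-\omega)=\sigma(\omega)$, does the Wulff droplet also minimize among domains with holes?
\end{problem}

\begin{problem}{2}
Does Theorem \ref{main} have an analogue for unequal splay and bend constants? The proof of Lemma \ref{key} uses that $\theta$ is harmonic.
\end{problem}

\end{document}
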